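\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\dist{\mathop{\rm dist}}\def\pen{{\rm pen}}\def\supp{\mathop{\rm supp}}
\def\fhat{\widehat f}\def\veps{\varepsilon}\def\lam{\lambda}\def\abar{\overline\alpha}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{Rate-Optimal Projection Pursuit Regression\\ In Polynomial Time With Radial Group Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
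Projection pursuit regression models a function of $d$ variables as a sum of $s$ ridge functions with unknown directions. The estimators known to attain its optimal rate search over the directions, at a cost exponential in $s$, and their guarantees assume that every term of the sum is regular. We show that in fixed dimension neither the search nor the assumption is needed. Our estimator is a group Lasso in the Fourier basis whose groups are dyadic pieces of rays through the origin. It is a convex program of size polynomial in the sample size $n$ and independent of $s$. Away from the boundary of the design region it attains the squared error rate $\min\{(s/n)^{2\alpha/(2\alpha+1)},n^{-2\alpha/(2\alpha+d)}\}$, which we prove to be minimax, without knowing $s$, the smoothness $\alpha$ or the design density. Only the sum has to be smooth: the directions may coalesce and the terms may be arbitrarily large. The same estimator is optimal for sums of multi-index functions and satisfies an oracle inequality when the model is misspecified.
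\end{abstract}

\section{Introduction}

Projection pursuit regression (PPR) was introduced by \cite{FS81} as a way to fit multivariate data with univariate smoothers; see \cite{Huber85} for its early history. We consider it as a case of the model
\begin{equation}\label{model}
y_i=f(x_i)+\veps_i,\quad i=1,\ldots,n,\qquad f(x)=\sum_{j=1}^s g_j(A_jx),
\end{equation}
where $x_i\in\R^d$, and both the matrices $A_j\in\R^{r\times d}$ and the functions $g_j$ are unknown. For $r=1$ the terms are ridge functions and \eqref{model} is PPR, that is, a neural network with one hidden layer whose activation functions are free. For $r>1$ the terms are multi-index functions. The dimensionality reduction principle of \cite{Stone85} predicts that $r$, and not $d$, determines the exponent in the rate of estimation.

Two features separate \eqref{model} from an additive model. First, the directions enter the likelihood in a non-convex way. Second, the terms are not controlled by their sum. For example, $\{g(x_1+hx_2)-g(x_1)\}/h$ is a sum of two ridge functions of size $1/h$, and as $h\to0$ it converges to $x_2g'(x_1)$. Thus a smooth function in the model need not have a representation with separated directions or with terms of moderate size.

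The following results are the closest to ours. To compare them, let $r=1$ and let each $g_j$ be $\alpha$-smooth with bounded norm. For fixed $s$, \cite{Chen91} and \cite{Golubev92} obtained the univariate squared error rate
\begin{equation}\label{classical}
n^{-2\alpha/(2\alpha+1)},
\end{equation}
the former under a lower bound on the angles between the directions. \cite{GL09} treated sums of multi-index functions and adapted to structure and smoothness in the supremum norm, by selecting among kernel estimators indexed by the matrix of directions. \cite{BB14} obtained adaptive bounds for composite functions, including multi-index models and neural networks, by model selection. They point out that their estimators are benchmarks and not practical procedures. All these methods optimize over the directions, and a search at the required resolution takes time $n^{\Omega(s)}$. Methods that avoid this search have weaker guarantees. Ridgelet thresholding \citep{Candes03} is nearly minimax, up to logarithmic factors, for classes built from ridge functions of controlled size in the white noise model. The convex formulation of \cite{Bach17} adapts to PPR at a rate slower than \eqref{classical}. The greedy ensemble of \cite{ZZX25} fits a non-convex single-index model at each step.

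This leaves open whether the optimal rate can be attained in time polynomial in both $n$ and $s$. To our knowledge this was not known even in the plane, and no such procedure was known to reduce the dimension when only $f$, and not each $g_j$, is regular.

In this paper we answer the question affirmatively in every fixed dimension. We define one convex estimator $\fhat$, the radial group Lasso. Let $\cM_{s,r}$ be the class of sums in \eqref{model}, with no restriction on the $A_j$ and with square integrable terms. We prove that for every $\alpha>0$ and every $\alpha$-smooth $f$,
\begin{equation}\label{main}
\|\fhat-f\|^2_{L_2(D)}=O_P(1)\,\inf_{s,r}\Big\{\dist{}^2(f,\cM_{s,r})+(s/n)^{2\alpha/(2\alpha+r)}\Big\},
\end{equation}
where $D$ is a fixed compact set in the interior of the design region. There is no logarithmic factor, and a matching lower bound holds for all $s$ and $r$. Under the classical assumption that each of the $s$ ridge terms is $\alpha$-smooth, $\alpha>1/2$, the same estimator attains $s$ times the rate \eqref{classical}, as long as that product is below $c/\log^4n$.

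The estimator never looks for the directions. After multiplication by a smooth window, a ridge function has its Fourier coefficients near one line through the origin. We prove that a sum of $s$ ridge functions occupies, in effect, $O(s)$ rays at each dyadic frequency, with a bound that depends on the norm of the sum alone. This turns PPR into a group sparse regression in a known basis. Dyadic frequency groups with level-dependent penalties come from block thresholding \citep{Cai99}, and were used in a group Lasso for additive models by \cite{YZ20}. The sparsity bound combines the reproducing filters of \cite{JN09} and \cite{Ostrovskii24} with the orthogonal decomposition of ridge functions on a ball \citep{LS75}.

Our results have three limits. The dimension $d$ is fixed, and it appears in the constants and in the exponent of the running time. The loss is measured away from the boundary, as in \cite{Chen91} and \cite{GL09}. The bounds hold in probability and not in expectation.

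\medskip
{\bf Notation:} Let $d\ge2$, $Q=[-1/2,1/2]^d$, $e_\xi(x)=e^{2\pi i\xi^\top x}$ and $\cF u(\xi)=\int u\,\overline{e_\xi}$. For $\xi\in\R^d$ we write $|\xi|=\max_j|\xi_j|$ and $\la\xi\ra=1+|\xi|$. The Fourier coefficients of $g\in L_2(Q)$ are $\theta_\nu(g)=\int_Qg\,\overline{e_\nu}$, $\nu\in\Z^d$, and $\theta_G(g)$ is their restriction to a set $G$. For $u\in\C^n$, $\|u\|_n=\|u\|_2/\sqrt n$. Distances and closures of functions are taken in $L_2(Q)$. The real polynomials of degree at most $m$ form the space $\Pi_m$. The constants $C$ and $c$ may change from line to line. They depend on $d$, on the design bounds, set $D$ and window introduced below, and on the smoothness indices. They never depend on $n,s,r,\sigma$, the radius $R$ or the directions.

\section{Radial group Lasso}

We assume throughout that the $x_i$ are iid on $Q$ with an unknown density taking values in $[\kappa_-,\kappa_+]$, $\kappa_->0$, and that the $\veps_i$ are iid $N(0,\sigma^2)$ and independent of the design. We fix a compact set $D$ in the interior of $Q$, and a window $\chi\in C^\infty(\R^d)$ supported in the interior of $Q$, with $0\le\chi\le1$ and $\chi=1$ on $D$.

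\subsection{Radial multi-resolution structure}

We partition the frequencies first by size and then by direction. Level $0$ consists of the single group $\{0\}$. For $k\ge1$ and $z\in Z_k=\{z\in\Z^d:|z|=2^k\}$, let
\begin{equation}\label{groups}
G_{k,z}=\big\{\nu\in\Z^d:\ 2^{k-1}\le|\nu|<2^k,\ \lfloor2^k\nu/|\nu|\rfloor=z\big\},
\end{equation}
where the integer part is taken coordinatewise. Let $\cG_k$ be the collection of nonempty groups at level $k$. Together they partition $\Z^d$.

If $\nu\in G_{k,z}$ and $a=2^{-k}|\nu|\in[1/2,1)$, then $\nu\in az+[0,a)^d$. So $G_{k,z}$ follows the ray through $z$ and has at most one point for each value of $|\nu|$. Hence
\begin{equation}\label{sizes}
\#G\le2^k\ \hbox{ for }G\in\cG_k,\qquad \#\cG_k\le C2^{k(d-1)}.
\end{equation}
The size of a group grows like a power of the frequency, while the logarithm of the number of groups grows like $k$. At high levels, therefore, locating the active groups costs less than estimating them. This is why \eqref{main} has no logarithmic factor.

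\subsection{Estimation through group Lasso}

Let $k^*=\lceil\log_2n\rceil$. Let $U$ be the matrix with entries $e_\nu(x_i)$, $1\le i\le n$, $|\nu|<2^{k^*}$. Its number of columns $N$ satisfies $n\le N\le(4n)^d$. Let $y^\chi\in\R^n$ have entries $\chi(x_i)y_i$, and put
\begin{equation}\label{lam}
\lam_k=2\sigma\sqrt{(2^k+\log^2n)/n},\qquad \pen(b)=\sum_{k=0}^{k^*}\sum_{G\in\cG_k}\lam_k\|b_G\|_2 .
\end{equation}
We take any $\widehat b\in\C^N$ at which the group Lasso objective \citep{YL06}
\begin{equation}\label{objective}
\tfrac12\|y^\chi-Ub\|_n^2+2\,\pen(b)
\end{equation}
is within $\sigma^2/n$ of its minimum, and define $\fhat={\rm Re}\sum_\nu\widehat b_\nu e_\nu$. The only input besides the data and the window is $\sigma$. An upper bound for $\sigma$ may be used instead, and it then replaces $\sigma$ in all the upper bounds.

The problem \eqref{objective} is convex. The gradient of its quadratic part is $N$-Lipschitz, and comparison with $b=0$ shows that a minimizer has norm at most $\|y\|_n^2/(4\lam_0)$. The proximal gradient method started at zero has an objective gap of at most $N\|y\|_n^4/(32\lam_0^2m)$ after $m$ steps \citep[Theorem 3.1]{BT09}. Each step is a gradient step followed by soft thresholding of the groups. Thus $\fhat$ is computed in a number of arithmetic operations polynomial in $n^d$ and $\|y\|_n/\sigma$, whatever the value of $s$.

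\section{Theoretical results}

We first bound the error of $\fhat$ by an ideal risk, then bound the ideal risk for structured functions, and finally derive the optimality of $\fhat$. All proofs are in the Appendix.

\subsection{General error bound}

For $g\in L_2(Q)$ define
\begin{equation}\label{ideal}
\cR_n(g)=\frac{\sigma^2}{n}+\sum_{k=0}^\infty\sum_{G\in\cG_k}\min\big\{\lam_k^2,\|\theta_G(g)\|_2^2\big\}.
\end{equation}
In this sum each group is either estimated, at cost $\lam_k^2$, or dropped, at the cost of its energy.

\begin{theorem}\label{th-1}
There are positive constants $C,c,n_0$, depending only on $d$ and $\kappa_\pm$, with the following property. If $n\ge n_0$, $f\in L_2(Q)$, $t\ge1$ and
\begin{equation}\label{small}
t\,\cR_n(\chi f)\le c\,\sigma^2/\log^4n,
\end{equation}
then with probability at least $1-1/t-4/n$,
\[
\|\fhat-f\|_{L_2(D)}^2\le C\,t\,\cR_n(\chi f).
\]
\end{theorem}

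Oracle inequalities of this form are known for the group Lasso under compatibility conditions \citep{LPTV11,YZ20}, and our proof follows the usual argument. Here no such condition has to be assumed, because the design density is bounded below. The function $f$ need not be bounded. Condition \eqref{small} holds for large $n$ whenever the ideal risk decreases like a power of $n$.

\subsection{Radial sparsity of invariant structures}

For $\alpha,R>0$, let $\cB^\alpha(R)$ be the set of restrictions to $Q$ of real functions $F\in L_2(\R^d)$ with
\begin{equation}\label{besov}
\int_{|\xi|\ge T}|\cF F(\xi)|^2d\xi\le R^2(1+T)^{-2\alpha}\quad\hbox{for all }T\ge0 .
\end{equation}
This is a ball in the Besov space $B^\alpha_{2,\infty}(Q)$. It contains the Sobolev and H\"older balls of order $\alpha$ and radius $cR$.

The proof uses only the symmetries of \eqref{model} and a dimension count. Call a linear space $\cV$ of real polynomials on $\R^d$ an \emph{invariant structure of type $(s,r)$}, where $s\ge1$ and $1\le r\le d$, if it is closed under translations $q\mapsto q(\cdot+b)$ and dilations $q\mapsto q(t\,\cdot)$, $t>0$, and
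\begin{equation}\label{type}
\dim(\cV\cap\Pi_m)\le s(m+1)^r\quad\hbox{for all }m\ge0 .
\end{equation}
For fixed $A_1,\ldots,A_s\in\R^{r\times d}$, the sums $\sum_jq_j(A_jx)$ with polynomial $q_j$ form such a space. Indeed, the homogeneous parts of these sums have the same form, and $\binom{m+r}{r}\le(m+1)^r$. Polynomials are dense in $L_2$ of a compactly supported finite measure. So the closure of this space contains every sum $\sum_jg_j(A_jx)$ with terms in $L_2(Q)$. In particular, the space of all polynomials has type $(1,d)$ and $\cM_{1,d}=L_2(Q)$.

The next proposition is the main step of the paper.

\begin{proposition}\label{prop-1}
Let $0<\alpha\le\abar$ and $f\in\cB^\alpha(R)$. Let $\cV$ be an invariant structure of type $(s,r)$ and $q\in\cV$. Then there is $g\in L_2(Q)$ such that $\|\chi f-g\|_{L_2(Q)}\le\|f-q\|_{L_2(Q)}$ and
\begin{equation}\label{sparse}
\sum_{G\in\cG_k}\|\theta_G(g)\|_2^p\le C\,\big(s2^{k(r-1)}\big)^{1-p/2}\big(R2^{-k\alpha}\big)^p
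\end{equation}
for all $k\ge0$ and $1/(2\abar+1)\le p\le2$. The constant depends only on $d$, $\chi$ and $\abar$.
\end{proposition}

Up to the constant, the right-hand side of \eqref{sparse} is what one would get if the energy $R^22^{-2k\alpha}$ at level $k$ were spread over $s2^{k(r-1)}$ groups. For ridge functions this number is $s$ at every level. Nothing is assumed about the degree or the smoothness of $q$, or about the size of its terms. The function $g$ takes its smoothness from $f$ and its sparsity from $\cV$.

\subsection{Adaptive optimality in projection pursuit}

Define
\[
\Delta_{s,r}(\alpha,R)=R^{2r/(2\alpha+r)}\big(\sigma^2s/n\big)^{2\alpha/(2\alpha+r)} .
\]
The first part of the following theorem assumes that the sum is smooth. The second assumes that each term is smooth, and allows the terms to have different smoothness.

\begin{theorem}\label{th-2}
Let $n\ge3$.

{\rm (i)} If $f\in\cB^\alpha(R)$ and $\cV$ is an invariant structure of type $(s,r)$, then
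\[
\cR_n(\chi f)\le C\Big\{\dist{}^2(f,\cV)+\Delta_{s,r}(\alpha,R)+\sigma^2(\log n)^{2d}/n\Big\}.
\]

{\rm (ii)} Let $f=\sum_{j=1}^sf_j$, where $f_j\in\cM_{1,r_j}\cap\cB^{\alpha_j}(R_j)$ and $r_j/2+\gamma\le\alpha_j\le\abar$ for some $\gamma>0$. Then, with $C$ depending on the smoothness indices only through $\gamma$ and $\abar$,
\[
\cR_n(\chi f)\le C\Big\{\sum_{j=1}^s\Delta_{1,r_j}(\alpha_j,R_j)+\sigma^2(\log n)^{2d}/n\Big\}.
\]
\end{theorem}

Fix $\alpha$, $R$ and $\sigma$. Part (i) with the space of all polynomials gives $\cR_n(\chi f)=O(n^{-2\alpha/(2\alpha+d)})$, so \eqref{small} holds for large $n$. Also $\Delta_{s,r}(\alpha,R)\ge\sigma^2(\log n)^{2d}/n$ for large $n$, uniformly in $s$ and $r$. Since $\cR_n(\chi f)$ is not random, we may take the infimum over $\cV$ before applying Theorem \ref{th-1}. This proves the precise form of \eqref{main}.

\begin{corollary}\label{cor-1}
Fix $\alpha,R,\sigma>0$ and $t\ge1$. For all sufficiently large $n$ and every $f\in\cB^\alpha(R)$, with probability at least $1-1/t-4/n$,
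\[
\|\fhat-f\|^2_{L_2(D)}\le Ct\inf_{s\ge1,\ 1\le r\le d}\Big\{\dist{}^2(f,\cM_{s,r})+\Delta_{s,r}(\alpha,R)\Big\}.
\]
In particular, if $f$ also lies in the closure of $\cM_{s,r}$, the error is at most
$Ct\min\{\Delta_{s,r}(\alpha,R),\Delta_{1,d}(\alpha,R)\}$.
\end{corollary}

With $r=1$, the infimum includes every network with $s$ hidden units, with arbitrary activation functions and unbounded weights. The last bound in the corollary cannot be improved by any estimator, tractable or not.

\begin{theorem}\label{th-3}
Suppose that $D$ has nonempty interior and $R^2n/\sigma^2\ge32^{2\alpha+d}$. For all integers $s\ge1$ and $1\le r\le d$ and every estimator $\widetilde f$,
\[
\sup_{f\in\cM_{s,r}\cap\cB^\alpha(R)}\P\Big\{\|\widetilde f-f\|^2_{L_2(D)}\ge c\min\{\Delta_{s,r}(\alpha,R),\Delta_{1,d}(\alpha,R)\}\Big\}\ge\frac12 .
\]
\end{theorem}

Thus, for fixed $R$ and $\sigma$, the minimax rate is
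\[
\min\big\{(s/n)^{2\alpha/(2\alpha+r)},\ n^{-2\alpha/(2\alpha+d)}\big\},
\]
and the radial group Lasso attains it for every $\alpha$, $s$ and $r$. The structure reduces the risk as long as $s\ll n^{(d-r)/(2\alpha+d)}$.

For the classical formulation, let $r=1$, let the directions be unit vectors, and let each $g_j$ have bounded H\"older or Sobolev norm of order $\alpha>1/2$. Theorems \ref{th-1} and \ref{th-2}\,(ii) give the rate $s\,n^{-2\alpha/(2\alpha+1)}$ whenever it is at most $c/\log^4n$. For fixed $s$ this recovers \eqref{classical}, adaptively and with no condition on the angles.

\subsection{Connection to reproducing filters}

A function $\phi$ reproduces a space $\cW$ if $\phi*v=v$ for all $v\in\cW$. \cite{JN09} used such filters to denoise signals that lie in an unknown shift-invariant space. For sequences, \cite{Ostrovskii24} built from the Christoffel function of $\cW$ a filter whose Fourier transform takes values in $[0,1]$ and has integral proportional to $\dim\cW$. We use the same construction on a ball in $\R^d$. In our problem $\dim\cW$ is not bounded, so the total integral is of no use. The following lemma localizes it in frequency.

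\begin{lemma}\label{lm-1}
Let $\cV$ be an invariant structure of type $(s,r)$, $\cW=\cV\cap\Pi_L$ and $0<\delta\le1$. There is a bounded function $\phi$, supported in the Euclidean ball of radius $2\delta$ about the origin, that reproduces $\cW$ and satisfies
\[
0\le\cF\phi\le1,\qquad\int_{|\xi|\le T}\cF\phi(\xi)\,d\xi\le C\,s\,T^r\quad\hbox{for all }T\ge1,
\]
where $C$ depends only on $d$ and $\delta$.
\end{lemma}

The proof uses the fact that $\cW$ splits along the orthogonal polynomials of the ball. For ridge functions this fact is classical \citep{LS75,DJ89,Petrushev98}. Two further steps lead to Proposition \ref{prop-1}. Averaging $\phi$ over dilations makes its transform nearly constant along the groups \eqref{groups}. Taking a convolution power then turns the integral bound into an $\ell_p$ bound with small $p$. The filter appears only in the analysis and is never estimated.

\section{Appendix}

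{\sc Proof of Theorem \ref{th-1}.}
Write $\lam_G=\lam_k$ for $G\in\cG_k$, and let $U_G$ consist of the columns of $U$ indexed by $G$.

\emph{Step 1: the noise.} By Hoeffding's inequality and the union bound, with probability at least $1-1/n$ every entry of $U^*U/n$ is within $C\sqrt{(\log n)/n}$ of its expectation. The matrix $\E[U^*U/n]$ has operator norm at most $\kappa_+$. On this event, \eqref{sizes} gives
\[
\|U_G^*U_G/n\|_{\rm op}\le\kappa_++C2^k\sqrt{(\log n)/n},\qquad G\in\cG_k,\ k\le k^*.
\]
Let $\veps^\chi$ have entries $\chi(x_i)\veps_i$. Given the design, $\|U_G^*\veps^\chi\|_2/n$ has mean at most $\sigma\sqrt{2^k/n}$. As a function of $\veps$ it is Lipschitz with constant $(\|U_G^*U_G/n\|_{\rm op}/n)^{1/2}$. For $n\ge n_0$ we have $2\log(nN)\|U_G^*U_G/n\|_{\rm op}\le2^k+\log^2n$. There are at most $N$ groups. By Gaussian concentration, with probability at least $1-2/n$ in total,
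\begin{equation}\label{noise}
\|U_G^*\veps^\chi\|_2/n\le\lam_G\quad\hbox{for all }G\in\cG_k,\ k\le k^*.
\end{equation}

\emph{Step 2: the design.} We use the restricted isometry theorem of \cite{RV08} in the form of \citet[Theorem 12.31]{FR13}. Suppose that $N$ orthonormal functions bounded by one are evaluated at $n'$ independent points drawn from their orthogonality measure, and that $A$ is the resulting matrix divided by $\sqrt{n'}$. If $n'\ge Cm_0\log^4N$, then with probability at least $1-N^{-\log^3N}$,
\begin{equation}\label{rip}
\tfrac12\|h\|_2^2\le\|Ah\|_2^2\le\tfrac32\|h\|_2^2\quad\hbox{for all $m_0$-sparse }h\in\C^N.
\end{equation}

The law of $x_i$ is a mixture that gives weight $\kappa_-$ to the uniform law on $Q$. With probability at least $1-e^{-\kappa_-n/8}$, a number $n'\ge\kappa_-n/2$ of the points come from this component, and given the mixture labels they are iid uniform. Let $A$ be formed from these points. For $n\ge n_0$, with probability at least $1-2/n$, \eqref{rip} holds with $m_0=\lfloor cn/\log^4n\rfloor\ge1$, and $\|Ah\|_2^2\le(2/\kappa_-)\|Uh\|_n^2$ for all $h$.

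Split any $h$ into pieces $h_0,h_1,\ldots$ of $m_0$ coordinates each, in decreasing order of modulus. Then $\sum_{j\ge1}\|h_j\|_2\le\|h\|_1/\sqrt{m_0}$, so \eqref{rip} yields
\[
\|h\|_2\le\sqrt2\|Ah_0\|_2+\|h\|_1/\sqrt{m_0}\le\sqrt2\|Ah\|_2+(1+\sqrt3)\|h\|_1/\sqrt{m_0}.
\]
By \eqref{sizes} and \eqref{lam}, $\|h\|_1\le\sqrt n\,\pen(h)/(2\sigma)$. Therefore
\begin{equation}\label{re}
\|h\|_2\le C_1\|Uh\|_n+C_1(\log n)^2\,\pen(h)/\sigma\quad\hbox{for all }h\in\C^N.
\end{equation}

\emph{Step 3: the basic inequality.} Let $S$ be the set of groups with $\|\theta_G(\chi f)\|_2>\lam_G$, and $\Lambda^2=\sum_{G\in S}\lam_G^2$. For $k>k^*$ we have $\lam_k^2\ge4\sigma^2>\cR_n(\chi f)$ by \eqref{small}, so $S$ contains no group at these levels. Let $\overline b\in\C^N$ equal $\theta(\chi f)$ on the groups in $S$ and zero elsewhere. Put $\rho=\chi f-\sum_\nu\overline b_\nu e_\nu$, and use the same letter for the vector of its sample values. By Parseval's identity,
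\[
\cR_n(\chi f)=\sigma^2/n+\Lambda^2+\|\rho\|^2_{L_2(Q)}.
\]
Let $\Gamma^2=\sigma^2/n+\Lambda^2+\|\rho\|_n^2$. By Markov's inequality and $\kappa_+\ge1$, with probability at least $1-1/t$,
\begin{equation}\label{markov}
\Gamma^2\le t\kappa_+\cR_n(\chi f).
\end{equation}

Assume \eqref{noise}, \eqref{re} and \eqref{markov}, and let $h=\widehat b-\overline b$. Comparing the objective at $\widehat b$ and at $\overline b$, and using \eqref{noise}, we get
\[
\tfrac12\|Uh-\rho\|_n^2\le\tfrac12\|\rho\|_n^2+\sigma^2/n+\pen(h)+2\,\pen(\overline b)-2\,\pen(\widehat b).
\]
Let $\pen_S$ be the part of the penalty carried by $S$. Then $\pen(\overline b)-\pen(\widehat b)\le2\,\pen_S(h)-\pen(h)$ and $\pen_S(h)\le\Lambda\|h\|_2$. Also $\frac14\|Uh\|_n^2\le\frac12\|Uh-\rho\|_n^2+\frac12\|\rho\|_n^2$. Hence
\[
\tfrac14\|Uh\|_n^2+\pen(h)\le\Gamma^2+4\Gamma\|h\|_2 .
\]
If $c$ in \eqref{small} is small enough, \eqref{markov} implies $C_1(\log n)^2\Gamma/\sigma\le1/8$. Substituting the last display in \eqref{re} gives
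\[
\|h\|_2\le2C_1\Gamma+4C_1\sqrt{\Gamma\|h\|_2}+\Gamma/8+\|h\|_2/2,
\]
so that $\|h\|_2\le C\Gamma$. Since $f$ is real and $\chi=1$ on $D$, $\|\fhat-f\|_{L_2(D)}\le\|h\|_2+\|\rho\|_{L_2(Q)}$. The conclusion follows from \eqref{markov}. $\hfill\square$

\medskip
{\sc Proof of Lemma \ref{lm-1}.}
Let $B$ be the Euclidean ball of radius $\delta$ about the origin and $|B|$ its volume. Inner products in this proof are those of $L_2(B)$. Let $\cP_m$ be the orthogonal complement of $\Pi_{m-1}$ in $\Pi_m$, with $\Pi_{-1}=\{0\}$. Consider the operator
\[
\cL v=\nabla\cdot\{(\delta^2I-xx^\top)\nabla v\}=\delta^2\nabla^2v-(x\cdot\nabla)^2v-d\,(x\cdot\nabla)v .
\]
It is symmetric on polynomials, because $(\delta^2I-xx^\top)x=0$ on the boundary of $B$. Moreover $\cL+m(m+d)$ maps $\Pi_m$ into $\Pi_{m-1}$. Hence $\cL$ leaves each $\Pi_m$ and each $\cP_m$ invariant, and acts on $\cP_m$ as the scalar $-m(m+d)$. These scalars are distinct.

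The space $\cW$ is finite dimensional and closed under translations and dilations. By differentiation it is invariant under the partial derivatives and under $x\cdot\nabla$, and therefore under $\cL$. It follows that $\cW=\bigoplus_m(\cW\cap\cP_m)$. Choose a real orthonormal basis $\{v_i\}$ of $\cW$ with each $v_i$ in some $\cP_m$, and define
\[
\phi(u)=\frac1{|B|}\sum_i\int(v_i1_B)(x)\,(v_i1_B)(x-u)\,dx .
\]
This function is bounded and supported in $2B$. If $v\in\cW$, then $v(b-x+\cdot)\in\cW$ for all $b$ and $x$, so
\[
(\phi*v)(b)=\frac1{|B|}\int_B\sum_iv_i(x)\big(v_i,v(b-x+\cdot)\big)\,dx=\frac1{|B|}\int_Bv(b)\,dx=v(b).
\]
Furthermore $\cF\phi(\xi)=|B|^{-1}\sum_i|(v_i,e_\xi)|^2$, which lies in $[0,1]$ by Bessel's inequality.

Given $T\ge1$, let $m=\lceil4\pi e\sqrt d\,T\rceil$. By \eqref{type}, at most $sm^r$ of the $v_i$ have degree less than $m$. By Plancherel's identity, each of them contributes $1/|B|$ to $\int\cF\phi$. The other $v_i$ are orthogonal to $\Pi_{m-1}$. For $|\xi|\le T$, the Taylor polynomial of $e_\xi$ of degree $m-1$ has error at most $(2\pi\sqrt d\,T)^m/m!\le2^{-m}$ on $B$. By Bessel's inequality these $v_i$ together contribute at most $4^{-m}$ to $\cF\phi(\xi)$. Consequently
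\[
\int_{|\xi|\le T}\cF\phi\le sm^r/|B|+(2T)^d4^{-m}\le CsT^r.
\]
This proves the lemma. $\hfill\square$

\medskip
{\sc Proof of Proposition \ref{prop-1}.}
Let $J=\lceil2\abar+1\rceil$, and choose $\delta\in(0,1]$ with $4J\delta$ smaller than the Euclidean distance from $\supp\chi$ to the complement of $Q$. Let $F$ be an extension of $f$ satisfying \eqref{besov}. Let $\phi$ be given by Lemma \ref{lm-1} with $L$ such that $q\in\Pi_L$.

\emph{Step 1: definition of $g$.} Set $\psi=\int_1^2t^{-d}\phi(\cdot/t)\,dt$. Since $\cW$ is closed under dilations, $\psi$ reproduces $\cW$. It is supported in the ball of radius $4\delta$, and its Fourier transform is
\[
\mu(\xi)=\int_1^2\cF\phi(t\xi)\,dt\in[0,1].
\]
Let $\psi_J$ be the $J$-fold convolution of $\psi$ with itself, and $g=\chi\cdot(\psi_J*F)$. Put $u=(f-q)1_Q$. On $\supp\chi$, convolution with $\psi_J$ involves only values on $Q$, and $\psi_J*q=q$. So $\chi f-g=\chi\cdot(u-\psi_J*u)$. As $0\le1-\mu^J\le1$, this has norm at most $\|u\|_{L_2}=\|f-q\|_{L_2(Q)}$.

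Also $|\theta_0(g)|\le\|F\|_{L_2}\le R$, which is \eqref{sparse} for $k=0$. From now on $k\ge1$.

\emph{Step 2: a majorant of $\mu$ along each group.} Let $M=2d+3$ and
\[
\Phi(\xi)=\int\cF\phi(\zeta)\la\xi-\zeta\ra^{-M}d\zeta .
\]
Take a fixed $\eta\in C_c^\infty$ equal to one on the Euclidean ball of radius $2$. Then $\phi=\eta\phi$, so $\cF\phi=\cF\phi*\cF\eta\le C\Phi$. We also have $\Phi\le C$ and $\Phi(\xi)\le\la\xi-\xi'\ra^M\Phi(\xi')$ for all $\xi,\xi'$. For $z\in Z_k$ define
\[
\tau_z=\int_{1/2}^2\Phi(tz)\,dt\le C .
\]
Let $\nu\in G_{k,z}$ and $a=2^{-k}|\nu|\in[1/2,1)$. Since $|\nu-az|\le1$, we have $\la t\xi-taz\ra\le3\la\xi-\nu\ra$ for $1\le t\le2$. Therefore, for all $\xi\in\R^d$,
\begin{equation}\label{majorant}
\mu(\xi)\le C\int_1^2\Phi(t\xi)\,dt\le C\la\xi-\nu\ra^M\int_1^2\Phi(taz)\,dt\le C\la\xi-\nu\ra^M\tau_z .
\end{equation}

\emph{Step 3: the sum of the $\tau_z$.} Fix $t\in[1/2,2]$. The points $tz$, $z\in Z_k$, are $1/2$-separated, so $\sum_z\la tz-\zeta\ra^{-d-1}\le C$. They also satisfy $|tz-\zeta|\ge\big|t2^k-|\zeta|\big|$. Hence
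\[
\sum_{z\in Z_k}\la tz-\zeta\ra^{-M}\le C\big(1+\big|t2^k-|\zeta|\big|\big)^{-d-2}.
\]
The integral of the right-hand side over $t\in[1/2,2]$ is at most $C2^{-k}$ for all $\zeta$, and at most $C|\zeta|^{-d-2}$ for $|\zeta|>2^{k+2}$. By Lemma \ref{lm-1},
\begin{equation}\label{tausum}
\sum_{z\in Z_k}\tau_z\le C2^{-k}\int_{|\zeta|\le2^{k+2}}\cF\phi(\zeta)\,d\zeta+C\int_{|\zeta|>2^{k+2}}|\zeta|^{-d-2}d\zeta\le Cs2^{k(r-1)} .
\end{equation}

\emph{Step 4: the coefficients.} Since $g$ is supported in $Q$,
\[
\theta_\nu(g)=\int\cF\chi(\nu-\xi)\,\mu(\xi)^J\,\cF F(\xi)\,d\xi .
\]
Let $M'=d+2\abar+1$. The function $\cF\chi$ decays faster than any power, so $|\cF\chi(\xi)|\le C\la\xi\ra^{-MJ-M'}$. By \eqref{majorant} and the Cauchy--Schwarz inequality, for $\nu\in G_{k,z}$,
\[
|\theta_\nu(g)|^2\le C\tau_z^{2J}\beta_\nu,\qquad\beta_\nu=\int\la\nu-\xi\ra^{-M'}|\cF F(\xi)|^2d\xi .
\]
The sum of $\la\nu-\xi\ra^{-M'}$ over all $\nu$ at level $k$ is at most $C$ for every $\xi$. It is at most $C2^{k(d-M')}\le C2^{-2k\alpha}$ when $|\xi|<2^{k-2}$. Writing $\beta^{(z)}=\sum_{\nu\in G_{k,z}}\beta_\nu$, we obtain from \eqref{besov} that
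\[
\sum_{z\in Z_k}\beta^{(z)}\le CR^22^{-2k\alpha}.
\]
As $\tau_z\le C$, this gives \eqref{sparse} for $p=2$. For $p<2$, H\"older's inequality gives
\[
\sum_{G\in\cG_k}\|\theta_G(g)\|_2^p\le C\sum_z\tau_z^{Jp}\big(\beta^{(z)}\big)^{p/2}
\le C\Big(\sum_z\tau_z^{2Jp/(2-p)}\Big)^{1-p/2}\Big(\sum_z\beta^{(z)}\Big)^{p/2}.
\]
Since $Jp\ge1$, the exponent $2Jp/(2-p)$ is at least one. Thus $\tau_z\le C$ and \eqref{tausum} yield \eqref{sparse}, with a constant uniform in $p$. $\hfill\square$

\medskip
{\sc Proof of Theorem \ref{th-2}.}
By \eqref{sizes}, the levels with $2^k\le\log^2n$ contain at most $C(\log n)^{2(d-1)}$ groups in all. Each has $\lam_k^2\le8\sigma^2(\log n)^2/n$. These levels and the first term of \eqref{ideal} therefore contribute at most $C\sigma^2(\log n)^{2d}/n$. At the remaining levels $\lam_k^2\le8\sigma^22^k/n$.

Suppose that $g$ satisfies \eqref{sparse}. Write $\Delta=\Delta_{s,r}(\alpha,R)$ and $K=\{R^2n/(\sigma^2s)\}^{1/(2\alpha+r)}$, so that $\Delta=\sigma^2sK^r/n=R^2K^{-2\alpha}$. At the remaining levels,
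\begin{equation}\label{level}
\sum_{G\in\cG_k}\lam_k^{2-p}\|\theta_G(g)\|_2^p\le C\Big(\frac{\sigma^2s2^{kr}}{n}\Big)^{1-p/2}\big(R2^{-k\alpha}\big)^p
=C\Delta\Big(\frac{2^k}{K}\Big)^{r-p(r+2\alpha)/2}.
\end{equation}
The last exponent is at least $r/2$ for $p=1/(2\abar+1)$. It equals $r/2-\alpha$ for $p=1$ and $-2\alpha$ for $p=2$.

(i) Take $\abar=\alpha$ and $q\in\cV$, and let $g$ be given by Proposition \ref{prop-1}. For $a,b\ge0$ and $0<p\le2$,
\[
\min\{\lam^2,(a+b)^2\}\le2\lam^{2-p}a^p+2b^2.
\]
Apply this with $a=\|\theta_G(g)\|_2$ and $b=\|\theta_G(\chi f-g)\|_2$. Use $p=1/(2\alpha+1)$ when $2^k\le K$ and $p=2$ otherwise. By \eqref{level}, the terms in $a$ are bounded by two geometric series with sum at most $C\Delta$. The terms in $b$ sum to at most $2\|f-q\|^2_{L_2(Q)}$. It remains to take the infimum over $q$.

(ii) Each $f_j$ is a limit of elements $q$ of an invariant structure of type $(1,r_j)$. The corresponding functions $g$ in Proposition \ref{prop-1} converge to $\chi f_j$ in $L_2(Q)$. The left-hand side of \eqref{sparse} involves finitely many coefficients. So $\chi f_j$ itself satisfies \eqref{sparse}, with parameters $(1,r_j,\alpha_j,R_j)$. For $a_j\ge0$ and any $p_j\in(0,1]$,
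\[
\min\Big\{\lam^2,\Big(\sum_ja_j\Big)^2\Big\}\le\sum_j\lam\min\{\lam,a_j\}\le\sum_j\lam^{2-p_j}a_j^{p_j}.
\]
Apply this with $a_j=\|\theta_G(\chi f_j)\|_2$. Let $K_j$ be the value of $K$ for the $j$-th term. Use $p_j=1/(2\abar+1)$ when $2^k\le K_j$ and $p_j=1$ otherwise. Since $r_j/2-\alpha_j\le-\gamma$, the bounds \eqref{level} for the $j$-th term sum to at most $C\Delta_{1,r_j}(\alpha_j,R_j)$. $\hfill\square$

\medskip
{\sc Proof of Theorem \ref{th-3}.}
Let $K$ be the largest integer such that $H=\min\{sK^r,K^d\}$ satisfies $HK^{2\alpha}\le R^2n/\sigma^2$. By assumption $K\ge32$, so $H\ge32$. One of $sK^{r+2\alpha}$ and $K^{d+2\alpha}$ is at most $R^2n/\sigma^2$. Together with the maximality of $K$, this gives
\begin{equation}\label{Hbound}
\sigma^2H/n\ge2^{-d-2\alpha}R^2K^{-2\alpha}\ge2^{-d-2\alpha}\min\{\Delta_{s,r}(\alpha,R),\Delta_{1,d}(\alpha,R)\}.
\end{equation}

Choose a set $I$ of $\min\{s,K^{d-r}\}$ points in $\{1,\ldots,K\}^{d-r}$. For a constant $a_0\ge1$ to be fixed, let
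\[
\Xi=\big\{a_0\,(m,\ m_1u/K):\ m\in\{K+1,\ldots,2K\}^r,\ u\in I\big\}\subset\R^d ,
\]
where the second block is absent if $r=d$. The set $\Xi$ has $H$ points, all with $|\xi|\le2a_0K$, and $\Xi\cup(-\Xi)$ is $a_0$-separated. For $w\in[-1,1]^\Xi$ define
\[
f_w(x)=\epsilon\sum_{\xi\in\Xi}w_\xi\cos(2\pi\xi^\top x),\qquad\epsilon^2=c_0\sigma^2/n .
\]
The frequencies with a given $u$ lie in a subspace of dimension $r$, so $f_w\in\cM_{s,r}$.

Let $\eta_0\in C_c^\infty$ be nonzero, supported in $D$, with $0\le\eta_0\le1$. The matrix $\cF\eta_0(\xi-\xi')$, indexed by $\Xi\cup(-\Xi)$, has diagonal entries $\int\eta_0>0$. If $a_0$ is large enough, the absolute values of the other entries in each row sum to at most half of this. Fixing such an $a_0$, we get
\begin{equation}\label{riesz}
\|f_w\|^2_{L_2(D)}\ge c\,\epsilon^2\|w\|_2^2 .
\end{equation}

Next let $\eta_1\in C_c^\infty$ equal one on $Q$, and $F_w=\eta_1f_w$. By separation and the Cauchy--Schwarz inequality,
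\[
|\cF F_w(\zeta)|^2\le C\epsilon^2\sum_{\xi\in\Xi\cup(-\Xi)}|\cF\eta_1(\zeta-\xi)| .
\]
The integral of the right-hand side over $|\zeta|\ge T$ is at most $C\epsilon^2H$ for all $T$, and at most $C\epsilon^2HT^{-2\alpha}$ for $T\ge4a_0K$. In both cases it is at most
\[
C\epsilon^2HK^{2\alpha}(1+T)^{-2\alpha}\le Cc_0R^2(1+T)^{-2\alpha}.
\]
So $f_w\in\cB^\alpha(R)$ if $c_0$ is small, and $\|f_w\|_{L_2(Q)}^2\le C\epsilon^2H$.

By the Varshamov--Gilbert bound \citep[Lemma 2.9]{Tsybakov09}, there is a set $\Omega\subset\{0,1\}^\Xi$ with $\log\#\Omega\ge(H/8)\log2\ge4\log2$ and pairwise Hamming distances at least $H/8$. By \eqref{riesz}, the corresponding functions are at squared $L_2(D)$ distance at least $c\epsilon^2H$ from one another. The Kullback--Leibler divergence between any two of the sample distributions is at most
\[
\frac{n\kappa_+}{2\sigma^2}\|f_{w-w'}\|^2_{L_2(Q)}\le Cc_0H\le\tfrac14\log\#\Omega
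\]
if $c_0$ is small. By Fano's inequality, every test among these hypotheses has maximal error probability at least $1/2$. The theorem follows from \eqref{Hbound}. $\hfill\square$

\begin{thebibliography}{99}

\bibitem[Bach(2017)]{Bach17} Bach, F. (2017). Breaking the curse of dimensionality with convex neural networks. {\it J. Mach. Learn. Res.} 18(19), 1--53.

\bibitem[Baraud and Birg\'e(2014)]{BB14} Baraud, Y. and Birg\'e, L. (2014). Estimating composite functions by model selection. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 285--314.

\bibitem[Beck and Teboulle(2009)]{BT09} Beck, A. and Teboulle, M. (2009). A fast iterative shrinkage-thresholding algorithm for linear inverse problems. {\it SIAM J. Imaging Sci.} 2, 183--202.

\bibitem[Cai(1999)]{Cai99} Cai, T. T. (1999). Adaptive wavelet estimation: a block thresholding and oracle inequality approach. {\it Ann. Statist.} 27, 898--924.

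\bibitem[Cand\`es(2003)]{Candes03} Cand\`es, E. J. (2003). Ridgelets: estimating with ridge functions. {\it Ann. Statist.} 31, 1561--1599.

\bibitem[Chen(1991)]{Chen91} Chen, H. (1991). Estimation of a projection-pursuit type regression model. {\it Ann. Statist.} 19, 142--157.

\bibitem[Donoho and Johnstone(1989)]{DJ89} Donoho, D. L. and Johnstone, I. M. (1989). Projection-based approximation and a duality with kernel methods. {\it Ann. Statist.} 17, 58--106.

\bibitem[Foucart and Rauhut(2013)]{FR13} Foucart, S. and Rauhut, H. (2013). {\it A Mathematical Introduction to Compressive Sensing}. Birkh\"auser.

\bibitem[Friedman and Stuetzle(1981)]{FS81} Friedman, J. H. and Stuetzle, W. (1981). Projection pursuit regression. {\it J. Amer. Statist. Assoc.} 76, 817--823.

\bibitem[Goldenshluger and Lepski(2009)]{GL09} Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $L_p$-norm oracle inequalities. {\it Probab. Theory Related Fields} 143, 41--71.

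\bibitem[Golubev(1992)]{Golubev92} Golubev, G. K. (1992). Asymptotically minimax estimation of a regression function in an additive model. {\it Problems Inform. Transmission} 28, 101--112.

\bibitem[Huber(1985)]{Huber85} Huber, P. J. (1985). Projection pursuit. {\it Ann. Statist.} 13, 435--475.

\bibitem[Juditsky and Nemirovski(2009)]{JN09} Juditsky, A. and Nemirovski, A. (2009). Nonparametric denoising of signals with unknown local structure, I: oracle inequalities. {\it Appl. Comput. Harmon. Anal.} 27, 157--179.

\bibitem[Logan and Shepp(1975)]{LS75} Logan, B. F. and Shepp, L. A. (1975). Optimal reconstruction of a function from its projections. {\it Duke Math. J.} 42, 645--659.

\bibitem[Lounici et al.(2011)]{LPTV11} Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011). Oracle inequalities and optimal inference under group sparsity. {\it Ann. Statist.} 39, 2164--2204.

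\bibitem[Ostrovskii(2024)]{Ostrovskii24} Ostrovskii, D. M. (2024). Near-optimal and tractable estimation under shift-invariance. arXiv:2411.03383.

\bibitem[Petrushev(1998)]{Petrushev98} Petrushev, P. P. (1998). Approximation by ridge functions and neural networks. {\it SIAM J. Math. Anal.} 30, 155--189.

\bibitem[Rudelson and Vershynin(2008)]{RV08} Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. {\it Comm. Pure Appl. Math.} 61, 1025--1045.

\bibitem[Stone(1985)]{Stone85} Stone, C. J. (1985). Additive regression and other nonparametric models. {\it Ann. Statist.} 13, 689--705.

\bibitem[Tsybakov(2009)]{Tsybakov09} Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer.

\bibitem[Yao and Zhang(2020)]{YZ20} Yao, Y. and Zhang, C.-H. (2020). Adaptive estimation in high-dimensional additive models with multi-resolution group Lasso. arXiv preprint.

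\bibitem[Yuan and Lin(2006)]{YL06} Yuan, M. and Lin, Y. (2006). Model selection and estimation in regression with grouped variables. {\it J. R. Stat. Soc. Ser. B} 68, 49--67.

\bibitem[Zhan et al.(2022)]{ZZX25} Zhan, H., Zhang, M. and Xia, Y. (2022). Ensemble projection pursuit for general nonparametric regression. arXiv:2210.14467.

\end{thebibliography}

\end{document}
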